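\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{definition}[theorem]{\bf Definition}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\ds}{\partial_s}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ini}{\mathrm{in}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large\bf
A sharp solvability condition for the motion \\[0.5ex]
of an inextensible hanging string with incompatible data}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study an inextensible string moving under gravity with one end fixed and the other free.
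Iguchi and Takayama solved this problem locally in time for data satisfying a stability condition on the tension
and compatibility conditions at the fixed end.
We remove all compatibility conditions of order two and higher, retaining existence and uniqueness.
For data violating the condition of order two, we then show that a local solution exists if and only if the initial tension is non-negative.
In the borderline case the stability condition fails, and we construct a solution with a self-similar boundary layer
whose tension at the fixed end grows like $t^{2/3}$.
This covers a straight string released from a horizontal position.
\end{abstract}

%======================================================================
\section{Introduction}
Let $\bm{x}(s,t)\in\mathbb{R}^3$ be the position and $\tau(s,t)$ the tension of an inextensible string of unit length,
where $s$ is the arc length from the free end. If the other end is fixed at the origin, the motion obeys
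\begin{equation}\label{Eq}
\begin{cases}
 \ddot{\bm{x}}-(\tau\bm{x}')'=\bm{g},\quad |\bm{x}'|=1 &\mbox{in}\quad (0,1)\times(0,T),\\
 \bm{x}(1,t)=\bm{0},\quad \tau(0,t)=0 &\mbox{for}\quad 0<t<T,\\
 (\bm{x},\dot{\bm{x}})|_{t=0}=(\bm{x}_0^\ini,\bm{x}_1^\ini) &\mbox{in}\quad (0,1).
\end{cases}
\end{equation}
A dot stands for $\dt$, a prime for $\ds$, and the gravity $\bm{g}$ is a constant vector of length $1$ or $0$.
Throughout the paper the data satisfy
\begin{equation}\label{ID}
(\bm{x}_0^\ini,\bm{x}_1^\ini)\in X^4\times X^3,\quad
|\bm{x}_0^{\ini\prime}|=1,\quad \bm{x}_0^{\ini\prime}\cdot\bm{x}_1^{\ini\prime}=0,\quad
\bm{x}_0^\ini(1)=\bm{x}_1^\ini(1)=\bm{0},
\end{equation}
where the weighted Sobolev norms are
\[
\|f\|_{X^4}^2=\|f\|_{H^2}^2+\|s\ds^3f\|_{L^2}^2+\|s^2\ds^4f\|_{L^2}^2,\quad
\|f\|_{X^3}^2=\|f\|_{H^1}^2+\|s^{\frac12}\ds^2f\|_{L^2}^2+\|s^{\frac32}\ds^3f\|_{L^2}^2.
\]
At each time the tension is determined by the two-point boundary value problem
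\begin{equation}\label{BVP}
-\tau''+|\bm{x}''|^2\tau=|\dot{\bm{x}}'|^2,\qquad \tau|_{s=0}=0,\quad \tau'|_{s=1}=-\bm{g}\cdot\bm{x}'|_{s=1}.
\end{equation}
The data therefore determine the initial tension $\tau_0$ and the initial acceleration
$\bm{x}_2^\ini=(\tau_0\bm{x}_0^{\ini\prime})'+\bm{g}$.

Iguchi and Takayama \cite[Theorem 1.1]{IT} proved that \eqref{Eq} has a unique local solution in $X^m\times X^{m-1}$, $m\geq4$,
satisfying the stability condition
\begin{equation}\label{SC}
\tau(s,t)\geq c_0s,\qquad c_0>0.
\end{equation}
Besides regularity, they assume $\tau_0(s)\geq2c_0s$ and the compatibility conditions up to order $m-1$.
Those of order $0$ and $1$ are contained in \eqref{ID}, and the next one is
\begin{equation}\label{CC}
\bm{x}_2^\ini(1)=\bm{0}.
\end{equation}
It imposes two scalar equations on the data, and it fails for every straight, non-vertical string released from rest under gravity.
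The purpose of this paper is to decide when \eqref{Eq} can be solved without it.

\begin{definition}\label{def:sol}
A solution $(\bm{x},\tau)$ of \eqref{Eq} is called a strong solution on $[0,T]$ if
\[
\bm{x}\in C^1([0,T];H^1)\cap L^\infty(0,T;H^2),\quad \tau\in C^0([0,T];W^{2,1}),\quad \tau|\bm{x}''|^2\in C^0([0,T];L^1).
\]
\end{definition}

A strong solution satisfies the equation of motion almost everywhere and \eqref{BVP} for every $t$; see Section \ref{sect:pre}.
Let $\varphi$ be the solution of $\varphi''=|\bm{x}_0^{\ini\prime\prime}|^2\varphi$ with $\varphi(0)=0$ and $\varphi(1)=1$.
We can now state the main result.

\begin{theorem}\label{th:main}
Let the initial data satisfy \eqref{ID}.
\begin{enumerate}
\item[\rm(i)]
Suppose that $\|\bm{x}_0^\ini\|_{X^4}+\|\bm{x}_1^\ini\|_{X^3}\leq M_0$ and $\tau_0(s)\geq2c_0s$ with $c_0>0$.
Then, for some $T=T(M_0,c_0)>0$, there is exactly one strong solution on $[0,T]$ satisfying \eqref{SC} and
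\begin{equation}\label{Class}
(\bm{x},\dot{\bm{x}})\in L^\infty\bigl(0,T;(X^4\times X^3)(0,\tfrac12)\bigr),\qquad
\bm{x}'',\dot{\bm{x}}'\in L^\infty\bigl(0,T;BV(\tfrac14,1)\bigr).
\end{equation}
\item[\rm(ii)]
Suppose that $\tau_0(1)=0$ and $\bm{x}_2^\ini(1)\ne\bm{0}$.
Then, for some $T,\delta>0$, there is a strong solution on $[0,T]$ such that
\begin{equation}\label{Asymp}
\tau(s,t)=\tau_0(s)+\alpha t^{\frac23}\varphi(s)+O(st^{\frac23+\delta}),\qquad
\alpha=\Bigl(\frac{C_*|\bm{x}_2^\ini(1)|^2}{\varphi'(1)}\Bigr)^{\frac23},
\end{equation}
where $C_*>0$ is an absolute constant.
\item[\rm(iii)]
Suppose that $\tau_0(1)<0$ and $\bm{x}_2^\ini(1)\ne\bm{0}$. Then there is no strong solution on any time interval.
\end{enumerate}
In particular, for data violating \eqref{CC}, a local strong solution exists if and only if $\tau_0\geq0$ on $[0,1]$.
\end{theorem}

\begin{remark}\label{re:main}
\begin{enumerate}
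\item[\rm(1)]
The last assertion follows from {\rm(i)--(iii)} and formula \eqref{tau0} below.
That formula shows that $\tau_0\geq0$ is equivalent to $\tau_0(1)\geq0$, and that $\inf\tau_0(s)/s>0$ is equivalent to $\tau_0(1)>0$.
\item[\rm(2)]
The solutions of \cite{IT} belong to the class in {\rm(i)}, so they agree with ours whenever both are defined.
Condition \eqref{CC} cannot be avoided by lowering $m$ to $3$:
for a strong solution with $\bm{x}\in C^0([0,T];X^3)$, the acceleration is continuous up to $s=1$, and this forces \eqref{CC}.
\item[\rm(3)]
Let $|\bm{g}|=1$ and release a straight string from rest at an angle $\vartheta\in(0,\pi)$ from the downward vertical.
Then $\tau_0=s\cos\vartheta$ and $|\bm{x}_2^\ini(1)|=\sin\vartheta$, so a strong solution exists exactly when $\vartheta\leq\frac\pi2$.
For $\vartheta=\frac\pi2$ the initial tension vanishes identically, and our solution has $\tau\sim s(C_*t)^{2/3}$.
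\item[\rm(4)]
We do not prove uniqueness in {\rm(ii)}.
Nor do we classify the data satisfying both \eqref{CC} and $\tau_0(1)\leq0$.
For them the sign condition is not necessary, as the upright equilibrium with $\tau=-s$ shows.
\end{enumerate}
\end{remark}

Local solutions were first obtained by Reeken \cite{Reeken} for an infinite string near equilibrium,
and by Preston \cite{Preston} for a finite string with $\bm{g}=\bm{0}$ and data extending oddly across the fixed end.
The theorem in \cite{IT} rests on the a priori estimates of \cite{IT24} and the linear theory of \cite{IT25},
and closed strings were treated recently in \cite{IT26}.
All these results concern regular solutions with positive tension away from a free end.
The loss of hyperbolicity for negative tension is pointed out in \cite[Remark 2.2]{IT24}; part (iii) turns it into a nonexistence theorem.
\c{S}eng\"ul and Vorotnikov \cite{SV} constructed Young measure solutions, a much weaker notion than Definition \ref{def:sol}.

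\medskip
If \eqref{CC} fails, the fixed end emits a curvature singularity.
We therefore use $L^1$ estimates along characteristics near that end, and energy estimates only near the free end.
The main difficulty is the case (ii). Here the singular wave occupies a layer of width $t^{4/3}$,
and the tension which carries it is produced by the wave itself.
The natural iteration for $\tau$ then gains no small factor as $T\to0$, and we have no $BV$ bound for the curvature.
We decompose the wave according to its time of emission.
The source of the tension couples only waves running in opposite directions, and this makes the contributions of the pieces summable.
Finally, we invert the linearization at a self-similar layer, which is a convolution in $\log t$, by Wiener's lemma.

Several tools are borrowed. The moving frame is that of Hasimoto \cite{Hasimoto}, used for the elastica by Burchard and Thomas \cite{BT};
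in the plane it reduces to the angle formulation in \cite{Preston}.
Regarding the free end as the center of a ball follows Takayama \cite{Takayama}.
Lemma \ref{lem:int} uses the interaction functional of Glimm \cite{Glimm},
and the proof of (iii) begins with the classical comparison argument for elliptic systems \cite{Giaquinta}.

\medskip
The paper is organized as follows.
Section \ref{sect:pre} rewrites the equations in a moving frame.
Section \ref{sect:lin} treats the linear problem with a given tension and states Proposition \ref{prop:layer} on the boundary layer.
Theorem \ref{th:main} is proved in Section \ref{sect:proof}.
The proof of the proposition is deferred to Section \ref{sect:layer}.

\medskip\noindent
{\bf Notation}. \
We write $\|\cdot\|_p$ for the $L^p$ norm in $s$, and $I_\lambda=[\frac\lambda2,\lambda]$ for $0<\lambda\leq T$.
The scalar product is extended bilinearly to $\mathbb{C}^3$.
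Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the data, but not on small $T$.
In the existence proof for (i) they depend only on $M_0$ and $c_0$.

%======================================================================
\section{Preliminaries}\label{sect:pre}
\subsection{Equations in a moving frame}
Let $(\bm{x},\tau)$ be a strong solution and put $\bm{u}=\bm{x}'$.
Multiplying the equation of motion by $\bm{\psi}'$, we get
\begin{equation}\label{Weak}
\iint\bigl(\dot{\bm{u}}\cdot\dot{\bm{\psi}}-(\tau\bm{u})'\cdot\bm{\psi}'\bigr)\dd s\dd t
=\int_0^T\bm{g}\cdot\bm{\psi}(1,t)\dd t-\int_0^1\bm{x}_1^{\ini\prime}\cdot\bm{\psi}(s,0)\dd s
\end{equation}
for all $\bm{\psi}\in H^1((0,1)\times(0,T))$ vanishing near $s=0$ and $t=T$.
The choice $\bm{\psi}=\psi\bm{u}$ gives \eqref{BVP} for almost every $t$, and then for every $t$ by continuity.

Complete $\bm{u}$ to an orthonormal frame $(\bm{u},\Re\bm{e},\Im\bm{e})$ such that
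\begin{equation}\label{Frame}
\bm{u}'=\Re(\bar q\bm{e}),\quad \bm{e}'=-q\bm{u},\qquad
\dot{\bm{u}}=\Re(\bar p\bm{e}),\quad \dot{\bm{e}}=-p\bm{u}+iA\bm{e},
\end{equation}
with $A$ real and $A|_{s=1}=0$. In terms of $Z=(p,q)$, $\kappa=\bm{g}\cdot\bm{u}|_{s=1}$ and $\gamma=\bm{g}\cdot\bm{e}|_{s=1}$,
the equations become
\begin{gather}
\dot p=\tau q'+2\tau'q+iAp,\qquad \dot q=p'+iAq, \label{Hyp}\\
\tau q=-\gamma\quad\mbox{on}\quad s=1, \label{HypBC}\\
-\tau''+|q|^2\tau=|p|^2,\quad \tau|_{s=0}=0,\quad \tau'|_{s=1}=-\kappa,\qquad A=-\int_s^1\Im(p\bar q), \label{Ell}\\
\dot\kappa=\Re\bigl(\bar p(1,t)\gamma\bigr),\qquad \dot\gamma=-\kappa p(1,t). \label{ODE}
\end{gather}
Boundary values of $p$ and $\tau q$ are understood through test functions which need not vanish on $s=1$.
The data fix the initial frame up to a constant phase of $\bm{e}$.
We denote the resulting initial values by $Z_0=(p_0,q_0),A_0,\kappa_0,\gamma_0$, and choose the phase so that $\gamma_0\geq0$.
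The vector $\bm{x}_2^\ini(1)$ is normal to the string, and
\begin{equation}\label{Defect}
|\bm{x}_2^\ini(1)|=|\gamma_0+\tau_0(1)q_0(1)|.
\end{equation}

\begin{lemma}\label{lem:frame}
{\rm(1)} A strong solution with $\bm{u}$ locally Lipschitz on $(0,1]\times[0,T]$ yields a solution of \eqref{Frame}--\eqref{ODE}.

\noindent
{\rm(2)} Conversely, suppose that $p\in C^0([0,T];L^2)$, $q\in C^0([0,T];L^1)\cap L^\infty(0,T;L^2)$ and $\tau\in C^0([0,T];W^{2,1})$
solve \eqref{Hyp}--\eqref{ODE} with the above initial values, that \eqref{Ell} holds for every $t$, and that $p(1,\cdot)\in L^2(0,T)$.
Then they come from a strong solution through \eqref{Frame}.
\end{lemma}

\begin{proof}
(1) Solve $\dot{\bm{e}}=-(\dot{\bm{u}}\cdot\bm{e})\bm{u}$ along $s=1$, and then $\bm{e}'=-(\bm{u}'\cdot\bm{e})\bm{u}$ for each $t$.
For a smooth map $\bm{u}$ into the sphere this gives \eqref{Frame}, and cross differentiation gives the equations for $q$ and $A$.
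These identities extend to locally Lipschitz maps by approximation, and \eqref{ODE} follows from them.
With $\bm{\psi}=\psi\bm{e}$, \eqref{Weak} becomes the weak form of the equation for $p$ together with \eqref{HypBC}.

(2) Write \eqref{Frame} as $\mathsf{F}'=\mathsf{A}\mathsf{F}$, $\dot{\mathsf{F}}=\mathsf{B}\mathsf{F}$ with antisymmetric matrices $\mathsf{A},\mathsf{B}$.
Extend them to $s>1$ by $q=A=0$ and $p=p(1,t)$.
They are locally square integrable, and the equations for $q$ and $A$ say that
$\dot{\mathsf{A}}-\mathsf{B}'+[\mathsf{A},\mathsf{B}]=0$ in distributions, also across $s=1$.
Define $\mathsf{F}$ by solving the equation in $t$ along $s=2$, and then the equation in $s$.
For the mollified matrices and the corresponding orthogonal matrix $\mathsf{F}_\epsilon$, we have
\[
|\dot{\mathsf{F}}_\epsilon-\mathsf{B}_\epsilon\mathsf{F}_\epsilon|(s,t)
\leq\int_s^2\bigl|[\mathsf{A}_\epsilon,\mathsf{B}_\epsilon]-[\mathsf{A},\mathsf{B}]_\epsilon\bigr|,
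\]
which tends to $0$ in $L^1_{\rm loc}$. Hence \eqref{Frame} holds, with a continuous frame of class $H^1$.
Every test function has the form $\psi_0\bm{u}+\Re(\psi_1\bm{e})$ with continuous $\psi_0,\psi_1\in H^1$.
Thus \eqref{Hyp}--\eqref{Ell} give \eqref{Weak}, and $\bm{x}=-\int_s^1\bm{u}$ solves \eqref{Eq}.
Finally, $\tau|\bm{x}''|^2=\tau''+|p|^2$ is continuous in $L^1$.
\end{proof}

\subsection{Function spaces near the free end}
We regard functions of $s$ as radial functions of $z\in\mathbb{R}^4$ through $s=|z|^2/4$, and put $\bm{q}=qz/2$ and $\mu=\tau/s$.
Then $\mathrm{d}z$ is proportional to $s\dd s$, $|\bm{q}|^2=s|q|^2$, $\Delta(v/s)=v''$, and \eqref{Hyp} reads
\begin{equation}\label{Hyp4}
\dot p=\mu\nabla\cdot\bm{q}+2\nabla\mu\cdot\bm{q}+iAp,\qquad \dot{\bm{q}}=\nabla p+iA\bm{q}.
\end{equation}
On a ball $B=\{s<s_0\}$ with $\frac14\leq s_0\leq1$, direct differentiation and Hardy's inequality give
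\begin{equation}\label{Hardy}
\begin{aligned}
\|(p,\bm{q})\|_{H^2(B)}^2&\simeq\int_0^{s_0}\bigl(|p|^2+s|p'|^2+s^3|p''|^2+|q|^2+s^2|q'|^2+s^4|q''|^2\bigr)\dd s,\\
\|(p,\bm{q})\|_{H^1(B)}^2&\gtrsim\int_0^{s_0}\bigl(|p|^2+s|q|^2\bigr)\dd s.
\end{aligned}
\end{equation}
The first norm controls the suprema of $s^{1/8}|p|$ and $s^{1/2}|q|$.
By differentiating \eqref{Frame}, we see that a bound for it is equivalent to a bound for the derivatives of $(\bm{x},\dot{\bm{x}})$
occurring in $(X^4\times X^3)(0,s_0)$. In particular, $(p_0,\bm{q}_0)\in H^2(\{s<1\})$.
We will use the following consequences of the Sobolev embeddings on $B$:
\begin{equation}\label{Sob}
H^2\subset W^{1,4},\quad W^{2,3}\subset L^\infty,\quad W^{1,3}\subset L^{12}\subset L^1(\mathrm{d}s),\quad
W^{1,\frac72}\cdot W^{1,\frac72}\subset W^{1,3}.
\end{equation}

\subsection{Two-point boundary value problem}
\begin{lemma}\label{lem:BVP}
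Let $\|q\|_2\lesssim1$, and let $v$ solve $-v''+|q|^2v=f$ and $v(0)=0$, with $v(1)=v_1$ or $v'(1)=v_1$.
Then $\|v\|_{W^{2,1}}\lesssim|v_1|+\|f\|_1$. If also $\|\bm{q}\|_{H^2(B)}\lesssim1$, then
$\|v/s\|_{W^{3,3}(B)}\lesssim|v_1|+\|f\|_1+\|f\|_{W^{1,3}(B)}$.
\end{lemma}

\begin{proof}
After subtracting $v_1s$ we may assume $v_1=0$. Multiplication by $v$ bounds $\|v'\|_2$, and the equation then bounds $\|v''\|_1$.
The bounded function $w=v/s$ is constant on $\partial B$ and solves $\Delta w=|\bm{q}|^2w-f$ with $|\bm{q}|^2\in W^{1,3}(B)$.
Elliptic regularity gives the bound first in $W^{2,3}$ and then in $W^{3,3}$.
\end{proof}

By convexity, $\varphi\simeq s$ and $k:=\varphi'(1)\geq1$.
The Dirichlet Green function of $-\ds^2+|q_0|^2$ is the product of $\varphi(\min\{s,\tilde s\})$ and a solution vanishing at $1$,
evaluated at $\max\{s,\tilde s\}$. Therefore
\begin{equation}\label{Green}
G(s,\tilde s)\simeq\min\{s,\tilde s\}(1-\max\{s,\tilde s\}),\qquad
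|\partial_{\tilde s}G(s,\tilde s)|\lesssim s\quad\mbox{for}\quad\tilde s\geq\tfrac12.
\end{equation}
The initial tension is given by
\begin{equation}\label{tau0}
\tau_0(s)=\tau_0(1)\varphi(s)+\int_0^1G(s,\tilde s)|p_0(\tilde s)|^2\dd\tilde s.
\end{equation}

%======================================================================
\section{Linear problem}\label{sect:lin}
We treat (i) and (ii) together. In case (i) put $\nu=0$ and $a(t)=0$. In case (ii) put $\nu=\frac13$ and $a(t)=\alpha t^{2/3}$.
Let $\beta\in(0,\frac1{12})$, $\beta_1=\beta/60$ and $\beta_2=\beta_1/30$.
The values of $\alpha>0$ and $\beta$ play no role before Proposition \ref{prop:layer}.

\subsection{Class of coefficients}
We look for the tension in the form
\begin{equation}\label{Ansatz}
\tau(s,t)=\tau_0(s)+(a(t)+b(t))\varphi(s)+\rho(s,t).
\end{equation}
Let $B_t$ be the shrinking ball $\{s<\frac34-\sqrt t\}$, and put
\[
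|b|_0=\int_0^Tt^{-\frac53-\beta}|b|\dd t,\qquad
|b|_1=\sup_{0<t\leq T}t^{-\frac23-\beta_1}|b|+\int_0^T|\dt(t^{-\frac23}b)|\dd t.
\]
Let $\mathscr{S}$ be the set of measurable $\omega=(b,\rho,A,\gamma)$, with $b,\rho,A$ real and $b,\rho,\gamma$ absolutely continuous in $t$, such that
\begin{equation}\label{SetS}
\begin{cases}
|b|_0\leq1,\quad |b|_1\leq1,\qquad \gamma(0)=\gamma_0,\quad \int_0^Tt^{-\frac12}|\dot\gamma|\dd t\leq1,\\[0.5ex]
\rho|_{s=0}=\rho|_{s=1}=\rho|_{t=0}=0,\quad A|_{s=1}=0,\quad \int_0^Tt^{-\frac34}\|\dot\rho/s\|_\infty\dd t\leq1,\\[0.5ex]
\|\rho''\|_1+\|\rho/s\|_{W^{3,3}(B_t)}+\|(A-A_0)'\|_1+\|A-A_0\|_{W^{2,3}(B_t)}\leq1\quad\mbox{for all }t.
\end{cases}
\end{equation}
This set is convex and contains $(0,0,A_0,\gamma_0)$. All estimates below are uniform in $\omega\in\mathscr{S}$, for $T$ small.

We have $|b\varphi+\rho|\lesssim st^{2/3+\beta_1}$. Hence \eqref{SC} holds in case (i), and $\tau\geq\tau_0+(1-Ct^{\beta_1})a\varphi$ in case (ii).
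Put $c=\sqrt\tau$ and $n(t)=C\{t^{\beta_1-1}+t^{-2/3}(|\dot b|+\|\dot\rho/s\|_\infty)\}$ with $C$ large.
Then $\int_0^Tn\dd t\lesssim1$, and by \eqref{Ansatz} and Lemma \ref{lem:BVP},
\begin{equation}\label{Coef}
\begin{cases}
\|\tau\|_{W^{2,1}}+\|A\|_{W^{1,1}}+\|\mu\|_{W^{3,3}(B_t)}+\|A\|_{W^{2,3}(B_t)}\lesssim1,\qquad \tau\gtrsim st^{2\nu},\\[0.5ex]
-n\leq\dot c/c\leq\nu/t+n,\qquad t^{-\nu}+\|c'\|_{L^\infty(\frac14,1)}\leq n,\qquad
\int_{I_\lambda}\|\dot\tau/s\|_\infty\dd t\lesssim\lambda^{\frac23}.
\end{cases}
\end{equation}

\subsection{Estimates along characteristics}
Consider solutions $Z=(p,q)$, vanishing for $s\leq\frac14$, of
\begin{equation}\label{Lin}
\dot p=\tau q'+f_1,\qquad \dot q=p'+f_2.
\end{equation}
With $W_\pm=p\pm cq$ and $D_\pm=\dt\mp c\ds$, this system is
\begin{equation}\label{Riem}
D_\pm W_\pm=\frac{\dot c}{2c}(W_\pm-W_\mp)-cc'q+f_1\pm cf_2.
\end{equation}
Away from $t=0$ the speed is positive and Lipschitz in $s$.
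If $p$ or $q$ is prescribed on $s=1$ and the data are integrable, then integration along characteristics and iteration give a unique solution,
continuous in $L^1$ and with integrable boundary values. Lower order terms bounded on $L^1$ may be included.
All our sources are supported in $s\geq\frac12$, so the solutions do vanish for $s\leq\frac14$. We put
\[
N[Z]=\sum_\pm\|W_\pm\|_1,\qquad
[Z]_\lambda=\sup_{I_\lambda}N[Z]+\sum_\pm\int_{I_\lambda}\bigl(\|D_\pm W_\pm\|_1+(c|W_\pm|)(1,t)\bigr)\dd t.
\]

\begin{lemma}\label{lem:L1}
Suppose that $N[Z]=O(t)$ as $t\to0$ and that
\[
\|f_1\|_1+\|cf_2\|_1+\min\{c|p|,\tau|q|\}|_{s=1}\lesssim nN[Z]+S(t).
\]
Then $[Z]_\lambda\lesssim\int_0^\lambda(\lambda/t)^\nu S(t)\dd t$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{L1}
\frac{\mathrm{d}}{\mathrm{d}t}\|W_\pm\|_1\leq\pm(c|W_\pm|)(1,t)+n\|W_\pm\|_1+\|D_\pm W_\pm\|_1
\end{equation}
and $c(|W_+|-|W_-|)\leq2\min\{c|p|,\tau|q|\}$. Adding, we obtain $\dot N\leq(\nu/t+Cn)N+CS$, which bounds $N$.
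Then \eqref{Riem} bounds $D_\pm W_\pm$, and \eqref{L1} bounds the boundary value of $W_-$, hence that of $W_+$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $Z$ and $\tilde Z$ solve systems of the form \eqref{Lin} with speeds $c$ and $\tilde c$.
If each is measured with its own speed, then
$\int_{I_\lambda}\|(c+\tilde c)W_+\tilde W_-\|_1\dd t\lesssim[Z]_\lambda[\tilde Z]_\lambda$.
\end{lemma}

\begin{proof}
The functional $\mathcal{G}=\iint_{s_2<s_1}|W_+(s_1)||\tilde W_-(s_2)|\dd s_1\dd s_2$ satisfies
\begin{align*}
\dot{\mathcal{G}}+\|(c+\tilde c)W_+\tilde W_-\|_1
&\leq\bigl((c|W_+|)(1,t)+\|D_+W_+\|_1+\|c'W_+\|_1\bigr)\|\tilde W_-\|_1\\
&\quad+\|W_+\|_1\bigl(\|\tilde D_-\tilde W_-\|_1+\|\tilde c'\tilde W_-\|_1\bigr).
\end{align*}
It remains to integrate over $I_\lambda$.
\end{proof}

Let now $Z$ solve \eqref{Hyp} with an additional source $f=(f_1,f_2)$. Then $Z'$ solves \eqref{Lin} with the sources
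\[
3\tau'q'+2\tau''q+i(Ap)'+f_1'\quad\mbox{and}\quad i(Aq)'+f_2',
\]
and with $p'=\dot q-f_2$ on $s=1$. Apart from $f'$, these sources are bounded in $L^1$ by $C\|Z'\|_1\lesssim nN[Z']$.
Suppose that $f\in L^1(0,T;W^{1,1})$ and $q(1,\cdot)\in W^{1,1}(0,T)$ are given and vanish for small $t$.
Solving for $Z'$ and integrating in $s$, we obtain a solution $Z\in C^0([0,T];W^{1,1})$ with zero initial value, and
\begin{equation}\label{W11}
[Z']_\lambda\lesssim\int_0^\lambda(\lambda/t)^\nu\bigl(\|f\|_{W^{1,1}}+(c|\dot q|)(1,t)\bigr)\dd t.
\end{equation}

\subsection{Construction of the solution}
We solve \eqref{Hyp} and \eqref{HypBC} in the form $Z=Z^\circ+Z^\flat$.
The first part carries the initial data and the second the mismatch at the boundary.

\begin{lemma}\label{lem:reg}
There is a solution $Z^\circ$ of \eqref{Hyp} with $Z^\circ|_{t=0}=Z_0$ and $q^\circ(1,t)=q_0(1)$ such that
\[
\|(p^\circ,\bm{q}^\circ)\|_{H^2(B_t)}+\|\dt(p^\circ,\bm{q}^\circ)\|_{H^1(B_t)}
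+\|Z^\circ\|_{W^{1,1}(\frac14,1)}+\|\dt Z^\circ\|_{L^1(\frac14,1)}\lesssim1.
\]
For $s\geq\frac23$ we have $Z^\circ=Z_0+\tilde Z$, where $[\tilde Z']_\lambda\lesssim\lambda$.
\end{lemma}

\begin{proof}
First solve the symmetrizable hyperbolic system \eqref{Hyp4} in $B_t$, starting from $Z_0$ at a time $t_0>0$.
No boundary condition is needed, since $B_t$ shrinks faster than the waves travel. Put
\[
\mathscr{E}(t)=\sum_{l=0}^2\int_{B_t}\bigl(\mu^{-1}|\nabla^lp|^2+|\nabla^l\bm{q}|^2\bigr)\dd z.
\]
In $\dot{\mathscr{E}}$ the principal terms form a divergence, whose flux is absorbed by the motion of $\partial B_t$.
By \eqref{Sob} and \eqref{Coef}, the commutators and lower order terms in the differentiated equations are bounded in $L^2$
by $C\|(p,\bm{q})\|_{H^2}$. Since $\mu^{-1/2}\lesssim n$ and $-\dot\mu/\mu\leq2n$, we get $\dot{\mathscr{E}}\lesssim n\mathscr{E}$.

Moreover, $\mathscr{E}(t_0)\lesssim1$. Indeed, by \eqref{tau0}, either $p_0\equiv0$ or $\mu\gtrsim1$ for $s\leq\frac34$.
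Letting $t_0\to0$, we obtain a solution $Z^c$ with the stated bounds in $B_t$.
It is unique by the same estimate with $l=0$, because the energy of a difference is $O(t^{2-2\nu})$.

Take a smooth $\zeta$ with $\zeta=1$ for $s\leq\frac12$ and $\zeta=0$ for $s\geq\frac23$, and put $Z^\circ=\zeta Z^c+(1-\zeta)Z_0+\tilde Z$.
Then $\tilde Z$ has to solve \eqref{Hyp} with zero initial value, $\tilde q(1,t)=0$, and the source
\[
f=(1-\zeta)\bigl(\tau q_0'+2\tau'q_0+iAp_0,\ p_0'+iAq_0\bigr)+\zeta'\bigl(\tau(q^c-q_0),\ p^c-p_0\bigr).
\]
This source is bounded in $W^{1,1}$. Cutting it off near $t=0$ and passing to the limit by \eqref{W11},
we obtain $\tilde Z$ with $[\tilde Z']_\lambda\lesssim\lambda$.
Finally, $N[Z^\circ-Z^c]$, computed over $s<\frac34-\sqrt t$, is $O(t)$ and satisfies $\dot N\leq(\nu/t+Cn)N$.
Hence $Z^\circ=Z^c$ in $B_t$. The bounds for the time derivatives follow from the equations.
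\end{proof}

Put $\Gamma(t)=\gamma(t)+\tau(1,t)q_0(1)$, and fix a non-negative $\chi\in C_0^\infty(1,2)$ with $\int\chi(\theta)\dd\theta/\theta=1$.
For $r>0$, let $Z_r$ be the solution of \eqref{Hyp} which vanishes for $t\leq r$ and satisfies
\[
\tau q_r=-\chi(t/r)\Gamma(t)\quad\mbox{on}\quad s=1.
\]
We define $Z^\flat=\int_0^\infty Z_r\dd r/r$. Each $Z_r$ vanishes for $s\leq\frac34$.
In case (ii) it is supported in the layer $1-s\leq2\sqrt\alpha\,t^{4/3}$.
Indeed, \eqref{Ansatz} gives in this layer
\begin{equation}\label{InLayer}
\tau=a\,(1+O(t^{\beta_1})),\qquad \Bigl|\frac{\dot c}{c}-\frac1{3t}\Bigr|\lesssim n,
\end{equation}
so its edge moves faster than $c$.

\begin{lemma}\label{lem:piece}
For $r\leq\lambda$ we have $[Z_r]_\lambda\lesssim r(\lambda/r)^\nu$ and $[Z_r']_\lambda\lesssim r^{-\nu}(\lambda/r)^{\nu/2}$.
\end{lemma}

\begin{proof}
The first estimate follows from Lemma \ref{lem:L1}, and the second from \eqref{W11} if $\nu=0$.
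Let $\nu=\frac13$. Then \eqref{W11} only gives the exponent $\nu$, and we have to remove the coupling of the two families.
Put $V_\pm=p_r'\pm cq_r'$. By \eqref{Riem} and \eqref{InLayer},
\[
D_\pm V_\pm=\frac1{6t}(V_\pm-V_\mp)+R_\pm,\qquad \|R_\pm\|_1\lesssim nN[Z_r'].
\]
Since $D_\pm q_r=V_\mp+iAq_r$, the functions $\tilde V_\pm=V_\pm+q_r/(6t)$ satisfy
\[
D_\pm\tilde V_\pm=\frac1{6t}\tilde V_\pm-\frac{7q_r}{36t^2}+\frac{iAq_r}{6t}+R_\pm.
\]
The first estimate gives $\|q_r\|_1\lesssim r^{2/3}$.
Thus $\tilde N=\sum_\pm\|\tilde V_\pm\|_1$ differs from $N[Z_r']$ by $O(r^{-1/3})$, and \eqref{L1} yields
\[
\frac{\mathrm{d}\tilde N}{\mathrm{d}t}\leq\Bigl(\frac1{6t}+Cn\Bigr)\tilde N+C\bigl(nr^{-\frac13}+t^{-2}r^{\frac23}\bigr)
+\Bigl(c\Bigl|2\dot q_r+\frac{q_r}{3t}\Bigr|\Bigr)(1,t).
\]
The function $q_r(1,\cdot)$ is supported in $[r,2r]$ and has variation $O(r^{-2/3})$.
So the last two terms have integral $O(r^{-1/3})$ over $t\geq r$, and $N[Z_r']\lesssim r^{-1/3}(t/r)^{1/6}$.
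The other parts of $[Z_r']_\lambda$ are bounded as in Lemma \ref{lem:L1}.
\end{proof}

The improved exponent gives, in case (ii), the summable bound
\begin{equation}\label{Key}
[Z_{r_1}]_\lambda[Z_{r_2}']_\lambda\lesssim\lambda^{\frac12}r_1^{\frac23}r_2^{-\frac12}\leq\lambda^{\frac23}(r_1/\lambda)^{\frac16}
\qquad\mbox{for}\quad r_1\leq r_2\leq\lambda.
\end{equation}
We have $\|W_\pm\|_\infty\lesssim N[Z_r']$ for the components $W_\pm$ of $Z_r$, because $c\simeq t^\nu$ on its support.
Therefore, in both cases,
\begin{equation}\label{Flat}
\begin{gathered}
\|(p_r,cq_r)\|_2\lesssim t^{\frac13}(r/t)^{\frac1{12}},\qquad \|(p^\flat,cq^\flat)\|_2\lesssim t^{\frac13},\qquad \|q^\flat\|_2\lesssim1,\\
[Z^\flat]_\lambda\lesssim\lambda,\qquad \|Z^\flat\|_1\lesssim t^{\frac23},\qquad \|p^\flat(1,\cdot)\|_{L^2(I_\lambda)}\lesssim\lambda^{\frac16}.
\end{gathered}
\end{equation}
In case (i) we can also apply \eqref{W11} to $\int_\epsilon^\infty Z_r\dd r/r$, whose boundary datum has variation $O(1)$.
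Letting $\epsilon\to0$, we find that
\begin{equation}\label{BV}
\mbox{if $\nu=0$, then $Z^\flat$ is bounded in $BV$ and Lipschitz in $t$ with values in $L^1$.}
\end{equation}

\subsection{Source of the tension}
We introduce the bilinear forms
\begin{align*}
h(Z_1,Z_2)&=\Re(p_1\bar p_2-\tau q_1\bar q_2)=\tfrac12\Re(W_{1-}\overline{W_{2+}}+W_{1+}\overline{W_{2-}}),\\
j(Z_1,Z_2)&=\tau\Re(p_1\bar q_2-q_1\bar p_2)=\tfrac c2\Re(W_{1-}\overline{W_{2+}}-W_{1+}\overline{W_{2-}}).
\end{align*}
Both are controlled by Lemma \ref{lem:int}. For two solutions of \eqref{Hyp} of class $W^{1,1}$, a direct calculation gives
\begin{equation}\label{Id}
\dt h(Z_1,Z_2)=2j(Z_1,Z_2')-\ds j(Z_1,Z_2)+\tau'\Re(3p_1\bar q_2+q_1\bar p_2)-\dot\tau\Re(q_1\bar q_2).
\end{equation}
For $Z=Z^\circ+Z^\flat$, let $(\tilde\kappa,\tilde\gamma)$ be the solution of \eqref{ODE} with initial value $(\kappa_0,\gamma_0)$.
It satisfies $\tilde\kappa^2+|\tilde\gamma|^2\leq1$. Put
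\[
H=h(Z,Z)-h(Z_0,Z_0),\quad J=\Im(p\bar q-p_0\bar q_0),\quad F=\int_0^1\varphi H\dd s+\kappa_0-\tilde\kappa,
\]
where both terms of $H$ are formed with $\tau(s,t)$.
The equation for the tension is $(-\ds^2+|q_0|^2)(\tau-\tau_0)=H$.
Hence \eqref{Ansatz} solves the boundary value problem in \eqref{Ell}, with $\kappa=\tilde\kappa$, if and only if
\begin{equation}\label{Fix}
\rho=\int_0^1G(\cdot,\tilde s)H(\tilde s)\dd\tilde s,\qquad k(a+b)=F.
\end{equation}
In case (ii) we single out the principal parts
\[
H^\flat=h(Z^\flat,Z^\flat),\qquad F^\flat=\int(H^\flat-\gamma_0\Re q^\flat)\dd s.
\]
In case (i) we put $H^\flat=0$ and $F^\flat=0$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[\rm(1)] $\|H\|_1+\|J\|_1+\|H\|_{W^{1,3}(B_t)}+\|Jz\|_{W^{1,3}(B_t)}\lesssim t^{1/7}$.
\item[\rm(2)] There is a function $m(t)$ with $\int_{I_\lambda}m\dd t\lesssim\lambda$ such that, for all $\psi=\psi(s)$,
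\[
\Bigl|\frac{\mathrm{d}}{\mathrm{d}t}\int_0^1(\psi H-\psi(1)H^\flat)\dd s\Bigr|\leq m(t)\bigl(\|\psi\|_\infty+\|\psi'\|_{L^\infty(\frac12,1)}\bigr).
\]
\item[\rm(3)] $\int_{I_\lambda}|\dt(\tilde\kappa,\tilde\gamma)|\dd t\lesssim\lambda^{1-\nu}$,
$\int_{I_\lambda}|\dt(F-F^\flat)|\dd t\lesssim\lambda$, and $|F-F^\flat|\lesssim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $B_t$ we have $Z=Z^\circ$. There $(p-p_0,\bm{q}-\bm{q}_0)$ is $O(t)$ in $H^1$ and bounded in $W^{1,4}$,
hence $O(t^{1/7})$ in $W^{1,7/2}$, and \eqref{Sob} applies. For $s\geq\frac12$ we use Lemma \ref{lem:reg} and \eqref{Flat}.

(2) Let the norm of $\psi$ be $1$. By Lemma \ref{lem:reg} and \eqref{Hardy}, the function
\[
\dt\bigl(h(Z^\circ,Z^\circ)-h(Z_0,Z_0)\bigr)=2h(\dt Z^\circ,Z^\circ)-\dot\tau(|q^\circ|^2-|q_0|^2)
\]
has $L^1$ norm at most $C(1+t\|\dot\tau/s\|_\infty)$.
In case (i), \eqref{BV} allows the same argument for the increments of $H$ itself, and we are done.

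In case (ii) two terms remain. For $h(Z^\flat,Z^\circ)$ we apply \eqref{Id} to $(Z_r,Z^\circ)$, integrate against $\psi$, and then integrate in $r$.
Since $Z_0'$ is bounded in the layer, Lemma \ref{lem:int} gives
\[
\int_{I_\lambda}\|j(Z_r,Z^{\circ\prime})\|_1\dd t\lesssim[Z_r]_\lambda(\lambda+[\tilde Z']_\lambda).
\]
Since $Z^\circ$ is bounded, all other terms, including $j(Z_r,Z^\circ)|_{s=1}$, contribute $O([Z_r]_\lambda)$. The total is $O(\lambda)$.

For $(\psi-\psi(1))H^\flat$ we apply \eqref{Id} to $(Z_{r_1},Z_{r_2})$ with $r_1\leq r_2$.
The factor $\psi-\psi(1)$ vanishes at $s=1$ and is $O(\lambda^{4/3})$ in the layer.
By Lemma \ref{lem:int} and \eqref{Coef}, every term contributes at most $C\lambda^{4/3}[Z_{r_1}]_\lambda[Z_{r_2}']_\lambda$.
By \eqref{Key} the total is $O(\lambda^2)$. All these majorants are independent of $\psi$.

(3) The first bound follows from $\int_{I_\lambda}|p(1,t)|\dd t\lesssim\lambda^{1-\nu}$. In case (ii),
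\[
\frac{\mathrm{d}}{\mathrm{d}t}\Bigl(\gamma_0\Re\int q^\flat\dd s-\tilde\kappa\Bigr)
=O\bigl(1+|p^\flat(1,t)||\tilde\gamma-\gamma_0|\bigr),
\]
because $\dt\int q^\flat=p^\flat(1,t)+i\int Aq^\flat$.
The second bound now follows in both cases from (2) with $\psi=\varphi$. It implies the third, since $F$ and $F^\flat$ tend to $0$ with $t$.
\end{proof}

Thus, in case (ii), the only term of \eqref{Fix} which is not a small perturbation is $F^\flat$.
It is described by the following proposition, proved in Section \ref{sect:layer}.

\begin{proposition}\label{prop:layer}
In case {\rm(ii)} let $\alpha$ be given by \eqref{Asymp}. There exist $\beta\in(0,\frac1{12})$, $\sigma>0$ and an operator
\[
\mathscr{M}b(t)=\int_0^1K(\theta)b(\theta t)\dd\theta,\qquad \int_0^1|K(\theta)|\theta^{\frac23}\dd\theta<\infty,
\]
with $K$ real, such that $k+\sigma-\mathscr{M}$ is invertible on $L^1((0,\infty),t^{-5/3-\beta}\mathrm{d}t)$.
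Moreover, for every $\omega\in\mathscr{S}$ the function $U=F^\flat-ka+\sigma b$ satisfies
\begin{equation}\label{EstU}
\int_{I_\lambda}|U-\mathscr{M}b|\dd t\lesssim\lambda^{\frac53+\beta+\beta_2},\qquad
\sup_{I_\lambda}|U|\lesssim\lambda^{\frac23+2\beta_1},\qquad
\int_{I_\lambda}|\dot U|\dd t\lesssim\lambda^{\frac23+\beta_2}.
\end{equation}
\end{proposition}

In case (i) the same statements hold trivially with $\sigma=0$, $K=0$ and $\beta=\frac1{20}$.

%======================================================================
\section{Proof of Theorem \ref{th:main}}\label{sect:proof}
\subsection{Existence in the cases (i) and (ii)}
For $\omega\in\mathscr{S}$ put $E=F-ka+\sigma b-\mathscr{M}b$ on $(0,T)$, and $E=0$ for $t>T$.
We define $\Phi(\omega)=(\tilde b,\tilde\rho,\tilde A,\tilde\gamma)$ by
\[
\tilde b=\bigl((k+\sigma-\mathscr{M})^{-1}E\bigr)\big|_{(0,T)},\qquad
\tilde\rho=\int_0^1G(\cdot,\tilde s)H(\tilde s)\dd\tilde s,\qquad \tilde A=-\int_s^1\Im(p\bar q).
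\]
Since $\mathscr{M}b(t)$ involves only earlier times, $(k+\sigma-\mathscr{M})\tilde b=E$ holds on $(0,T)$. Equivalently,
\begin{equation}\label{Newton}
(k+\sigma-\mathscr{M})(\tilde b-b)=F-k(a+b).
\end{equation}

\medskip\noindent
{\bf Invariance of $\mathscr{S}$.}
By Lemmas \ref{lem:BVP} and \ref{lem:H}\,(1), the norms of $(\tilde\rho,\tilde A)$ in the last line of \eqref{SetS} are $O(T^{1/7})$.
By \eqref{Green} we may use Lemma \ref{lem:H}\,(2) with $\psi=G(s,\cdot)/s$, which gives
$\int_0^Tt^{-3/4}\|\dt\tilde\rho/s\|_\infty\dd t\lesssim T^{1/4}$.
Lemma \ref{lem:H}\,(3) gives $\int_0^Tt^{-1/2}|\dt\tilde\gamma|\dd t\lesssim T^{1/6}$.
It also shows that \eqref{EstU} remains true with $F$ in place of $F^\flat$. Summing over dyadic intervals, we obtain
\begin{equation}\label{EstE}
|\tilde b|_0\lesssim|E|_0\lesssim T^{\beta_2},\qquad |E+\mathscr{M}b|_1\lesssim T^{\beta_2}.
\end{equation}
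Write $K=K_1+K_2$ with $K_1\in C_0^\infty(0,1)$ and $\int|K_2|\theta^{2/3}\dd\theta\leq\frac14$.
The corresponding operators act on $t^{-2/3}b$ as convolutions in $\log t$, so
\[
|\mathscr{M}_1b|_1\lesssim T^{\beta-\beta_1}|b|_0,\qquad |\mathscr{M}_2b|_l\leq\tfrac14|b|_l\quad(l=0,1).
\]
Hence $|E|_1\leq\frac14+CT^{\beta_2}$.
As $k+\sigma\geq1$, the Neumann series for $\tilde b=(k+\sigma-\mathscr{M}_2)^{-1}(E+\mathscr{M}_1\tilde b)$ converges in both norms,
and $|\tilde b|_1\leq\frac13+CT^{\beta_2}$. We fix $T$ so small that $\Phi(\mathscr{S})\subset\mathscr{S}$.

\medskip\noindent
{\bf Continuity and compactness.}
We equip $\mathscr{S}$ with the norm of $L^1((0,1)\times(0,T))$. Let $\{\omega_l\}\subset\mathscr{S}$ be a Cauchy sequence.
Denote differences between two of its members by a check.
By interpolation with \eqref{Coef}, the bounded functions
\[
\|\check\tau\|_\infty,\quad \|\check\tau'\|_1,\quad \|\check A\|_1,\quad |\check\gamma|,\quad \|(\check\mu,\nabla\check\mu,\check A)\|_{L^4(B_t)}
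\]
tend to zero in $L^2(0,T)$. The difference of two solutions of \eqref{Hyp} solves \eqref{Hyp} with the source
\begin{equation}\label{Diff}
(\check\tau q'+2\check\tau'q+i\check Ap,\ i\check Aq),
\end{equation}
where $(p,q)$ is one of the two.
We apply the $L^2$ energy estimate to the differences of $Z^c$, and then Lemma \ref{lem:L1} to those of $\tilde Z$ and of each $Z_r$.
All of them tend to zero.
Interpolating with the uniform bounds, and controlling small $r$ by Lemma \ref{lem:piece} and \eqref{Flat}, we conclude that
\begin{equation}\label{Conv}
\begin{gathered}
(p_l,s^{\frac12}q_l)\ \mbox{converges in}\ C^0([t_0,T];L^2)\ \mbox{for every}\ t_0>0,\\
p_l(1,\cdot)\ \mbox{converges in}\ L^1(0,T).
\end{gathered}
\end{equation}
Therefore $\tilde\rho_l,\tilde A_l,\tilde\gamma_l$ and $F_l$ converge in $L^1$.
The $b_l$ converge in $L^1(t^{-5/3}\mathrm{d}t)$, on which $\mathscr{M}$ is bounded.
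As in \eqref{EstE}, the interval $(0,t_0)$ contributes $O(t_0^{\beta_2})$ to $|E_l|_0$.
So $E_l$ and $\tilde b_l$ converge in $|\cdot|_0$. Thus $\Phi$ extends continuously to the closure of $\mathscr{S}$.

The components $\tilde b,\tilde\rho,\tilde\gamma$ are bounded in $W^{1,1}$ of the rectangle.
On compact subsets of $(0,1]\times(0,T]$, the functions $Z^\circ+\int_\epsilon^\infty Z_r\dd r/r$ are bounded in $W^{1,1}\cap L^\infty$ for each $\epsilon>0$.
By \eqref{Flat}, $Z$ ranges over a relatively compact subset of $L^2$ there, and so does $\tilde A$ in $L^1$ of the rectangle.
Hence the range of $\Phi$ is relatively compact.
Schauder's theorem gives a fixed point $\omega$ in the closure of $\mathscr{S}$, that is, $\omega=\lim\omega_l=\lim\Phi(\omega_l)$ with $\omega_l\in\mathscr{S}$.

\medskip\noindent
{\bf Passage to the limit.}
By \eqref{Conv}, the limit satisfies \eqref{Hyp}, \eqref{HypBC}, \eqref{ODE} and the formula for $A$.
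By \eqref{Newton} it satisfies \eqref{Fix}, hence \eqref{Ell}, for almost every $t$.
Lemma \ref{lem:BVP} and \eqref{Conv} show that, after a change on a null set of times, $\tau\in C^0((0,T];W^{2,1})$ and \eqref{Ell} holds for every $t>0$.

The uniform bounds persist in the limit. By Lemma \ref{lem:reg}, \eqref{Flat} and Lemma \ref{lem:H}\,(1),
$q$ is bounded in $L^2$, $p(1,\cdot)\in L^2(0,T)$, and
\[
p\to p_0\ \mbox{in}\ L^2,\qquad q\to q_0\ \mbox{in}\ L^1,\qquad \tau\to\tau_0\ \mbox{in}\ W^{2,1}\qquad\mbox{as}\quad t\to0.
\]
Lemma \ref{lem:frame}\,(2) now yields a strong solution.
In case (i) it satisfies \eqref{SC}, and \eqref{Class} follows from Lemma \ref{lem:reg} and \eqref{BV}.
In case (ii), \eqref{Asymp} holds with $\delta=\beta_1$. \hfill$\Box$

\subsection{Uniqueness in the case (i)}
Consider a strong solution satisfying \eqref{SC} and \eqref{Class}. Constants may now depend on its bounds.
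Lemma \ref{lem:frame}\,(1) applies, and Lemma \ref{lem:BVP} bounds $\mu$ in $W^{3,3}(\{s<\frac12\})$.
By the equations, $(p,\bm{q})$ is Lipschitz in $t$ with values in $H^1(\{s<\frac12\})$, and $Z$ is Lipschitz with values in $L^1(\frac14,1)$.
So $|p|^2$ and $s|q|^2$ are Lipschitz in $L^1$, and Lemma \ref{lem:BVP} gives $|\dot\tau|\lesssim s$.

Take two such solutions with the same data and initial frame, and denote differences by a check. For $t\leq\frac1{100}$ put
\[
D(t)=\|(\check p,\check{\bm{q}})\|_{L^2(\{s<\frac12-\sqrt t\})}+\|\check Z\|_{L^1(\frac14+\sqrt t,1)}+\int_0^t|\check p(1,\tilde t)|\dd\tilde t.
\]
The two regions overlap. From \eqref{ODE} we get $|\check\kappa|+|\check\gamma|\lesssim D$.
Multiply the difference of the tension equations by $\check\tau$ and use $|\check\tau|\leq s^{1/2}\|\check\tau'\|_2$.
Both solutions satisfy $|p|\lesssim s^{-1/8}$ and $|q|\lesssim s^{-1/2}$, so we obtain
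\[
\|\check\tau'\|_2\lesssim|\check\kappa|+\|s^{\frac38}\check p\|_1+\|s\check q\|_1\lesssim D.
\]
In the same way,
\[
|\check A(s)|\lesssim\int_s^1\bigl(\tilde s^{-\frac12}|\check p|+\tilde s^{-\frac18}|\check q|\bigr)\dd\tilde s\lesssim s^{-\frac58}D.
\]
Consequently the source $(f_1,f_2)$ in \eqref{Diff} satisfies $\|(s^{1/2}f_1,sf_2)\|_{L^2(0,\frac12)}\lesssim D$,
and on $(\frac14,1)$ it is a measure of mass $O(D)$.

In the first region we use the $L^2$ energy estimate for \eqref{Hyp4}.
In the second we use \eqref{L1}, which extends to $BV$ solutions with measure sources by mollification in $s$.
Both families leave this region through its left edge, and on $s=1$ we have $|\check q|\lesssim|\check\gamma|+|\check\tau|\lesssim D$.
The inequality for $W_-$ also controls the last term of $D$.
Altogether $D(t)\lesssim\int_0^tD$, so $D=0$. Repeating the argument covers $[0,T]$. \hfill$\Box$

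\subsection{The case (iii)}
Suppose that a strong solution exists and that $\tau_0(1)=-c_1^2$ with $c_1>0$. We show that \eqref{CC} holds.
Use the variables $(y,t)$ with $y=(1-s)/c_1$, let $\nabla$ be the gradient in these variables,
and put $\Omega_R=\{y,t>0,\ y^2+t^2<R^2\}$.
The functions $\bm{u},\tau,\tau'$ are continuous. Near the corner, \eqref{Weak} becomes
\begin{equation}\label{EllW}
\iint\Bigl(\bm{u}_t\cdot\bm{\psi}_t+\frac{|\tau|}{c_1^2}\bm{u}_y\cdot\bm{\psi}_y\Bigr)
=\frac1{c_1}\int_{y=0}\bm{n}\cdot\bm{\psi}-\int_{t=0}\bm{x}_1^{\ini\prime}\cdot\bm{\psi}-\iint\bm{f}\cdot\bm{\psi},
\end{equation}
where $\bm{n}(t)=\bm{g}+(\tau'\bm{u})|_{s=1}$ and $\bm{f}=(\tau'\bm{u})'$. By \eqref{BVP}, $|\bm{f}|\lesssim1+|\nabla\bm{u}|^2$.

We first show that $\mathcal{D}(R)=\int_{\Omega_R}|\nabla\bm{u}|^2\lesssim R^2$.
Let $\bm{v}$ minimize the Dirichlet integral on $\Omega_R$ among functions equal to $\bm{u}$ on the circular arc.
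Its extension, even in both variables, is harmonic and has no linear part at the origin. Therefore
\begin{equation}\label{Decay}
\int_{\Omega_{\theta R}}|\nabla\bm{v}|^2\leq\theta^4\int_{\Omega_R}|\nabla\bm{v}|^2\qquad(0<\theta<1).
\end{equation}
By the maximum principle, $\bm{w}=\bm{u}-\bm{v}$ tends to zero uniformly as $R\to0$.
Its $L^1$ norm on the two straight sides is at most $CR\|\nabla\bm{w}\|_{L^2}$.
Testing \eqref{EllW} with $\bm{w}$ and using $\int\nabla\bm{v}\cdot\nabla\bm{w}=0$, we get
$\int_{\Omega_R}|\nabla\bm{w}|^2\leq o(1)\mathcal{D}(R)+CR^2$. Hence
\[
\mathcal{D}(R/2)\leq\bigl(\tfrac18+o(1)\bigr)\mathcal{D}(R)+CR^2,
\]
and iteration proves the claim.

Now put $\bm{u}_R(y,t)=(\bm{u}(Ry,Rt)-\bm{u}(0,0))/R$.
As $R\to0$, its trace on $t=0$ converges to $-c_1\bm{x}_0^{\ini\prime\prime}(1)y$.
By the claim, a subsequence converges weakly in $H^1(\Omega_L)$ for every $L$,
and the limit $\bm{u}_*$ satisfies $\int_{\Omega_L}|\nabla\bm{u}_*|^2\lesssim L^2$.
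In the rescaled form of \eqref{EllW} the term containing $\bm{f}$ is $O(R)$. It follows that
\[
\bm{u}_*-\bm{x}_1^{\ini\prime}(1)t+c_1^{-1}\bm{n}(0)y
\]
is harmonic in the quadrant with zero Neumann data on both sides.
Applying \eqref{Decay} to it with radius tending to infinity, we see that it is constant.
Comparison of the traces on $t=0$ gives $\bm{n}(0)=c_1^2\bm{x}_0^{\ini\prime\prime}(1)$.
Since $\bm{x}_2^\ini(1)=\tau_0(1)\bm{x}_0^{\ini\prime\prime}(1)+\bm{n}(0)$, this is \eqref{CC}. \hfill$\Box$

%======================================================================
\section{Analysis of the boundary layer}\label{sect:layer}
In this section we prove Proposition \ref{prop:layer}. By \eqref{Defect}, $\gamma_0=|\bm{x}_2^\ini(1)|>0$.
All waves are supported in the layer and are regarded as functions on $s\leq1$. We write $\ds^{-1}f=\int_{-\infty}^sf$.

\subsection{The self-similar layer}
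Let $Z_r^*$, $Z^*$, $h_*$, $j_*$ and $F^*$ be the objects $Z_r$, $Z^\flat$, $h$, $j$ and $F^\flat$ formed with $\tau=a$, $A=0$ and $\Gamma=\gamma_0$.
The functions $Z_r^*$ are real, smooth and defined for all $t>0$, and they obey Lemma \ref{lem:piece}.
The rescaling
\begin{equation}\label{Scale}
(p,q,\tau,A)\longmapsto(\lambda^{\frac13}p,\ \lambda^{\frac23}q,\ \lambda^{-\frac23}\tau,\ \lambda A)\bigl(1-\lambda^{\frac43}(1-s),\ \lambda t\bigr)
\end{equation}
preserves \eqref{Hyp} and the function $a$, and takes $Z_r^*$ to $Z_{r/\lambda}^*$.
Hence $Z^*$ is invariant, and $\sigma:=\|q^*\|_2^2$ does not depend on $t$.

The function $\Theta=\ds^{-1}q^*$ satisfies $\dot\Theta=p^*$ and $\ddot\Theta=a\Theta''$, with $a\Theta'=-\gamma_0$ on $s=1$. Therefore
\[
\frac12\frac{\mathrm{d}^2}{\mathrm{d}t^2}\|\Theta\|_2^2=\|p^*\|_2^2-a\|q^*\|_2^2-\gamma_0\Theta(1,t)=F^*.
\]
To justify this, use $\int_\epsilon^\infty Z_r^*\dd r/r$ for $t>2\epsilon$ and let $\epsilon\to0$.
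Note that $\Theta\not\equiv0$, since $\dt\int p^*\dd s=-\gamma_0$.
Let $C_*$ be the value of $\frac{20}9\|\Theta(\cdot,1)\|_2^2$ for $\alpha=\gamma_0=1$.
By linearity in $\gamma_0$, dilation of $1-s$ by $\sqrt\alpha$, and \eqref{Scale}, we have
$\|\Theta\|_2^2=\frac9{20}C_*\gamma_0^2\alpha^{-1/2}t^{8/3}$. Thus $F^*=C_*\gamma_0^2\alpha^{-1/2}t^{2/3}$,
and the choice of $\alpha$ in \eqref{Asymp} means exactly that
\begin{equation}\label{Balance}
F^*=ka.
\end{equation}

We also need a pointwise bound. The function $Z_r^{*\prime\prime}$ solves the same system, and $aq_r^{*\prime\prime}=\dt^2q_r^*$.
On $s=1$ this quantity is $O(r^{-8/3})$ and is supported in $[r,2r]$. Lemma \ref{lem:L1} gives
\begin{equation}\label{Smooth}
\|q_r^{*\prime}\|_\infty\leq\|q_r^{*\prime\prime}\|_1\lesssim r^{-2}.
\end{equation}

\subsection{The linearized operator}
Let $I=I_1$, and let $[\,\cdot\,]_*$ denote $[\,\cdot\,]_1$ for the speed $\sqrt a$.
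Subscripts $1,2$ will stand for $r_1\leq r_2$, and $\mathrm{d}\Pi$ for the measure $2\,\mathrm{d}r_1\mathrm{d}r_2/(r_1r_2)$ on this region.
For a locally integrable $b$, let $Y_r=(P_r,Q_r)$ vanish for $t\leq r$ and solve
\[
\dot P_r=(aQ_r+bq_r^*)',\qquad \dot Q_r=P_r',\qquad (aQ_r+bq_r^*)|_{s=1}=0.
\]
Its primitive $\ds^{-1}Y_r$ solves \eqref{Lin} with $\tau=a$ and $f=(bq_r^*,0)$, and $\ds^{-1}P_r$ vanishes on $s=1$.
Since $\|q_r^*\|_1\lesssim r^{2/3}$ and $\|q_r^{*\prime}\|_1\lesssim r^{-1/2}t^{-1/6}$, Lemma \ref{lem:L1} yields
\begin{equation}\label{EstY}
[Y_r]_*\lesssim\langle b\rangle r^{-\frac12},\qquad [\ds^{-1}Y_r]_*\lesssim\langle b\rangle r^{\frac23},\qquad
\langle b\rangle:=\int_0^1t^{-\frac12}|b|\dd t.
\end{equation}
We define
\begin{equation}\label{DefM}
\mathscr{M}b=\int M_{12}\dd\Pi-\gamma_0\int_0^\infty\ds^{-1}Q_r(1,t)\frac{\mathrm{d}r}r,\qquad
M_{12}=\int\bigl(h_*(Z_1^*,Y_2)+h_*(Y_1,Z_2^*)\bigr)\dd s.
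\end{equation}
In the second term of $M_{12}$ we integrate by parts. Lemma \ref{lem:int} then gives
\begin{equation}\label{EstM}
\int_I|M_{12}|\dd t\lesssim[Z_1^*]_*[Y_2]_*+[\ds^{-1}Y_1]_*[Z_2^{*\prime}]_*\lesssim\langle b\rangle r_1^{\frac16}.
\end{equation}

Let $\mathscr{M}^{(l)}$ be obtained by restricting \eqref{DefM} to $r_1,r\geq t/l$.
By \eqref{Scale} it commutes with dilations of $t$, and by \eqref{EstY} we have $|\mathscr{M}^{(l)}b(1)|\leq C_l\int_{1/l}^1|b|\dd t$.
Hence $\mathscr{M}^{(l)}b(t)=\int_0^1K^{(l)}(\theta)b(\theta t)\dd\theta$ with a bounded function $K^{(l)}$.
By \eqref{EstY} and \eqref{EstM},
\[
\int_I|(\mathscr{M}-\mathscr{M}^{(l)})b|\dd t\lesssim l^{-\frac17}\langle b\rangle.
\]
Apply this to $\lambda^{-2/3}b(\lambda\,\cdot)$ and integrate with respect to $\mathrm{d}\lambda/\lambda$.
It follows that $\mathscr{M}^{(l)}\to\mathscr{M}$ in the operator norm of $L^1((0,\infty),t^{-5/3}\mathrm{d}t)$.
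For convolution operators this norm is the norm of the kernel in $L^1(\theta^{2/3}\mathrm{d}\theta)$.
Thus $\mathscr{M}$ has a kernel $K$ as stated.

The function
\[
\Lambda(\xi)=k+\sigma-\int_0^1K(\theta)\theta^{\frac23+\xi}\dd\theta
\]
is holomorphic for $\Re\xi>0$ and tends to $k+\sigma$ as $\xi\to+\infty$. So it has at most countably many zeros.
We choose $\beta\in(0,\frac1{12})$ such that none lies on the line $\Re\xi=\beta$.
Wiener's lemma \cite{Wiener} states that if $f\in L^1(\mathbb{R})$ and $1-\hat f$ has no real zero,
then $v\mapsto v-f*v$ is invertible on $L^1(\mathbb{R})$.
In the variable $\log t$, it gives the invertibility of $k+\sigma-\mathscr{M}$ on $L^1((0,\infty),t^{-5/3-\beta}\mathrm{d}t)$.

\subsection{Proof of the estimates \eqref{EstU}}
Fix $\omega\in\mathscr{S}$ and $\lambda\leq T$, and rescale by \eqref{Scale} without changing notation.
The functions $b,F^\flat,U$ and $\mathscr{M}b$ scale like $\tau$.
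Put $\varepsilon=\lambda^\beta$ and $\eta=\lambda^{\beta_1}$, so that $\lambda^{1/2}\leq\varepsilon\eta$. We have to prove
\begin{equation}\label{Goal}
\int_I|U-\mathscr{M}b|\dd t\lesssim\varepsilon\eta^{\frac1{30}},\qquad \sup_I|U|\lesssim\varepsilon^{\frac1{30}},\qquad
\int_I|\dot U|\dd t\lesssim\eta^{\frac1{30}}.
\end{equation}
By \eqref{SetS} and \eqref{Coef}, in the layer and for $t\leq1$ we have
\begin{equation}\label{Small}
\begin{cases}
|\tau-a-b|+|\tau'|+|A|+|\Gamma-\gamma_0|\lesssim\lambda^{\frac12},\qquad \langle b\rangle\leq\varepsilon,\qquad |b|\leq\eta t^{\frac23},\\[0.5ex]
\int_I|\dot b|\dd t\lesssim1,\qquad \int_I\|\dot\tau-\dot a-\dot b\|_\infty\dd t\lesssim\lambda^{\frac1{12}}\leq\eta.
\end{cases}
\end{equation}
Lemma \ref{lem:piece} gives $\|Z_r\|_1\lesssim r^{2/3}$ and $\|Z_r\|_\infty\lesssim\|Z_r'\|_1\lesssim r^{-1/2}t^{-1/6}$.

\begin{lemma}\label{lem:comp}
For $r,t\leq1$, the difference $\check Z_r=Z_r-Z_r^*$ satisfies
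\begin{gather*}
[\check Z_r]_*\lesssim\varepsilon r^{-\frac12},\qquad [\ds^{-1}\check Z_r]_*\lesssim\varepsilon r^{\frac23},\\
\|\check Z_r\|_\infty\lesssim\eta r^{-3},\qquad [\ds^{-1}(\check Z_r-Y_r)]_*\lesssim\varepsilon\eta r^{-3}.
\end{gather*}
\end{lemma}

\begin{proof}
We have
\[
\begin{cases}
\dt\check p_r=(a\check q_r+(\tau-a)q_r)'+\tau'q_r+iAp_r,\qquad \dt\check q_r=\check p_r'+iAq_r,\\
a\check q_r+(\tau-a)q_r=-\chi(t/r)(\Gamma-\gamma_0)\quad\mbox{on}\quad s=1.
\end{cases}
\]
Lemma \ref{lem:L1}, with the speed $\sqrt a$ and $S=(|b|+\lambda^{1/2})r^{-1/2}t^{-1/6}$, gives the first estimate.

Now integrate the equations in $s$. The boundary condition implies $|\ds^{-1}\check p_r(1,t)|\lesssim\lambda^{1/2}r^{2/3}$.
The source for $\ds^{-1}\check Z_r$ is $(bq_r,0)$, up to $O(\lambda^{1/2}r^{2/3})$ in $L^1$. This gives the second estimate.
For $\ds^{-1}(\check Z_r-Y_r)$ the main source is $(b\check q_r,0)$ instead, so the fourth estimate follows from the third.

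For the third, regard $\check Z_r$ as a solution of \eqref{Lin} with the speed $c$ and
\[
f=\bigl((\tau-a)q_r^{*\prime}+2\tau'q_r+iAp_r,\ iAq_r\bigr).
\]
By \eqref{Smooth} and \eqref{Small}, $|f|\lesssim\eta r^{-2}$, and $c|\check q_r|\lesssim\eta r^{-1/3}$ on $s=1$.
A backward characteristic is reflected at most once. Hence, by \eqref{Riem}, $w(t)=\max_\pm\|\check p_r\pm c\check q_r\|_\infty$ satisfies
\[
w(t)\leq C\eta r^{-2}+\int_r^t\Bigl(\frac1{3\tilde t}+Cn\Bigr)w\dd\tilde t,
\]
where the rescaled $n$ still has bounded integral. Thus $w\lesssim\eta r^{-7/3}$, and it remains to use $c\gtrsim r^{1/3}$.
\end{proof}

By \eqref{Balance} and the definition of $\sigma$,
\begin{equation}\label{ExpU}
U=\int U_{12}\dd\Pi-\gamma_0\Re\int_0^1\ds^{-1}\check q_r(1,t)\frac{\mathrm{d}r}r,
\end{equation}
where
\[
U_{12}=\int\bigl(h_*(Z_1^*,\check Z_2)+h_*(\check Z_1,Z_2)+R_{12}\bigr)\dd s,\qquad
R_{12}=bq_1^*q_2^*-(\tau-a)\Re(q_1\bar q_2).
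\]
For each estimate in \eqref{Goal} we bound the integrands in two ways, and then use
\begin{equation}\label{Sum}
\int_{r_2\leq1}\min\{r_1^{\frac16},\theta r_1^{-4}\}\dd\Pi\leq\theta^{\frac1{30}}\int_{r_2\leq1}r_1^{\frac1{36}}\dd\Pi\lesssim\theta^{\frac1{30}}
\qquad(\theta>0),
\end{equation}
together with the analogous bound for $\mathrm{d}r/r$.

\medskip\noindent
{\bf The first estimate.}
We claim that $\int_I|U_{12}|\dd t\lesssim\varepsilon r_1^{2/3}r_2^{-1/2}\leq\varepsilon r_1^{1/6}$.
For the first term of $U_{12}$ this follows from Lemmas \ref{lem:int} and \ref{lem:comp}.
For $R_{12}$ it follows from \eqref{Small}, by putting the factors with index $1$ in $L^1$ and those with index $2$ in $L^\infty$.
With $(P,Q)=\ds^{-1}\check Z_1$, the remaining term equals
\[
h_*((P,Q),Z_2)|_{s=1}-\Re\int\bigl(P\bar p_2'-\sqrt aQ\,c\bar q_2'\bigr)\dd s-\Re\int\sqrt a(c-\sqrt a)Q\bar q_2'\dd s.
\]
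The first two parts are bounded in $L^1(I)$ by $C[\ds^{-1}\check Z_1]_*[Z_2']_1$;
here Lemma \ref{lem:int} is used with the two speeds $\sqrt a$ and $c$.
For the last part we use $|c-\sqrt a|\lesssim|b|+\lambda^{1/2}$ and $\|Q\|_\infty\leq\|\check q_1\|_1\lesssim r_1^{2/3}$. This proves the claim.

On the other hand,
\[
U_{12}-M_{12}=\int\bigl(h_*(Z_1^*,\check Z_2-Y_2)+h_*(\check Z_1-Y_1,Z_2^*)+h_*(\check Z_1,\check Z_2)+R_{12}\bigr)\dd s.
\]
In the first two terms we integrate by parts and use the fourth estimate of Lemma \ref{lem:comp}.
The third is at most $C\|\check Z_1\|_1\|\check Z_2\|_\infty$, and $\|R_{12}\|_1\lesssim|b|\eta r_1^{-3}+\lambda^{1/2}$.
Together with the claim and \eqref{EstM}, this gives
\[
\int_I|U_{12}-M_{12}|\dd t\lesssim\varepsilon\min\{r_1^{\frac16},\eta r_1^{-4}\}.
\]
Also $\int_I|\ds^{-1}(\check q_r-Q_r)(1,t)|\dd t\lesssim\varepsilon\min\{r^{2/3},\eta r^{-3}\}$ by Lemma \ref{lem:comp} and \eqref{EstY}.
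Now \eqref{Sum} gives the first estimate in \eqref{Goal}.

\medskip\noindent
{\bf The second estimate.}
Let $t\in I$. Putting the factors with index $1$ in $L^1$ gives $|U_{12}|\lesssim r_1^{1/6}$.
Putting instead the differences in $L^1$, and using $\|\check Z_r\|_1\lesssim\varepsilon r^{-1/2}$, gives $|U_{12}|\lesssim\varepsilon r_1^{-1}$.
Likewise $|\ds^{-1}\check q_r(1,t)|\lesssim\min\{r^{2/3},\varepsilon r^{-1/2}\}$. We apply \eqref{Sum} to \eqref{ExpU}.

\medskip\noindent
{\bf The third estimate.}
By \eqref{Id} and \eqref{Balance}, and since $\sigma$ is constant,
\[
\dot U=\int V_{12}\dd\Pi-\gamma_0\Re\int_0^1\Bigl(\check p_r(1,t)+i\int Aq_r\dd s\Bigr)\frac{\mathrm{d}r}r,
\]
where
\begin{align*}
V_{12}&=2\int\bigl(j(Z_1,Z_2')-j_*(Z_1^*,Z_2^{*\prime})\bigr)\dd s-\bigl(j(Z_1,Z_2)-j_*(Z_1^*,Z_2^*)\bigr)\big|_{s=1}\\
&\quad+\int\bigl(\tau'\Re(3p_1\bar q_2+q_1\bar p_2)-\dot\tau\Re(q_1\bar q_2)+(\dot a+\dot b)q_1^*q_2^*\bigr)\dd s.
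\end{align*}
Estimating the terms separately by Lemma \ref{lem:int}, \eqref{Key} and \eqref{Small}, we get $\int_I|V_{12}|\dd t\lesssim r_1^{1/6}$.
This also justifies differentiation under the integral sign. To see the cancellation, write
\[
j(Z_1,Z_2')-j_*(Z_1^*,Z_2^{*\prime})=(j-j_*)(Z_1,Z_2')+j_*(\check Z_1,Z_2')+j_*(Z_1^*,\check Z_2'),
\]
integrate the last term by parts, and expand the other differences in the same way.
Every term then contains an undifferentiated $\check Z_1$ or $\check Z_2$, or one of the small coefficients in \eqref{Small}.
The third estimate of Lemma \ref{lem:comp} gives $\int_I|V_{12}|\dd t\lesssim\eta r_1^{-4}$.
The integrand of the last term of $\dot U$ is bounded in $L^1(I)$ by $C\min\{r^{2/3},\eta r^{-3}\}$.
One more use of \eqref{Sum} proves \eqref{Goal}, and with it Proposition \ref{prop:layer}. \hfill$\Box$

%======================================================================
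\end{document}
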